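\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal S}
\newcommand{\secl}{\mathrm{sec}}
\newcommand{\tp}{\mathrm{top}}

\title{Which Votes Survive Negotiation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the equilibria of a binary voting game that survive a round of side payments, for every independent aggregator and arbitrary goals. In particular, every efficient equilibrium survives. Grandi, Grossi and Turrini proved this for monotonic aggregators, conjunctive goals and truthful equilibria. With at least seven voters the characterisation extends to rules such as plurality and the median rule. For unrestricted aggregators it fails, and deciding survival is NP-complete.
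\end{abstract}

\section{Introduction}

Voting games have many equilibria, and some of them disappoint every voter. One may hope that voters who can make deals before the vote will discard the bad equilibria and keep the good ones. \citet{GGT} made this hope precise. In their model each voter has a goal, which she never trades for money, and a payoff, which she does trade. The voters announce binding transfers and then vote. An equilibrium of the voting game \emph{survives} if it is played in some solution of this two-phase game.

Their main theorem says that an equilibrium satisfying all goals survives, provided that the aggregator is independent and monotonic, the goals are conjunctions of literals (cubes), and every ballot is truthful. In the other direction they show, for the same aggregators and goals, that a surviving equilibrium satisfies the goals of each consistent winning coalition. This paper closes the gap between the two statements and determines which of their hypotheses are needed.

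\subsection{Two Undecided Votes}

Consider the following referendum.
\begin{center}
\begin{tabular}{llccc}
& goal & $p_1$ & $p_2$ & $p_3$\\
\toprule
voter 1 & $p_1\vee p_2$ & 1&1&0\\
voter 2 & $p_2\vee p_3$ & 0&1&1\\
voter 3 & $p_1\vee p_3$ & 1&0&1\\
\midrule
Majority & & 1&1&1
\end{tabular}
\end{center}
Suppose that payoffs depend only on the outcome and make this profile an equilibrium. All goals are met, but they are not cubes. The known argument makes each ballot dominant by means of fines. That is impossible here, since against some ballots of the others voter 1 may need a different ballot for other goals of this kind, and no fine deters a voter from pursuing her goal. We shall see that such an equilibrium survives whatever the form of the goals.

Now let five voters decide one issue by majority, four with goal $p$ and one with goal $\neg p$. The dissenter belongs to no consistent winning coalition, so the known necessary condition allows the acceptance of $p$ to survive. We shall see that no equilibrium of this game survives.

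\subsection{Contribution \& Scientific Context}

Call a profile \emph{stable} if no voter whose goal fails can achieve it by changing her own ballot. Call a voter \emph{entitled} if her goal holds at some stable profile, apart from one degenerate exception (Definition~\ref{def:entitled}). Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
For every independent aggregator, all goals and all outcome-dependent payoffs, an equilibrium survives if and only if it satisfies the goal of every entitled voter.
\end{quote}
We then ask whether independence can be dropped too. It can for a class of rules containing plurality and the median rule, once there are seven voters, and seven is optimal for that class. It cannot in general, for any number $n\ge3$ of voters. For arbitrary aggregators we give an exact description of the solutions and show that survival is NP-complete.

\paragraph{Pre-vote negotiations}
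The model goes back to \citet{GGT15}. We quote results from the extended version \citep{GGT}; the journal version \citep{GGT19} concerns non-manipulable rules, and quota rules in particular. Beyond cubes, \citet{GGT} show that \emph{some} efficient equilibrium survives, either for aligned monotonic goals or under majority. We show that all of them do, under every independent rule.

\paragraph{Side payments}
The two-phase game, and the idea of sustaining an equilibrium by self-imposed fines, are due to \citet{JW}. \citet{Tur} carried them over to players with goals. Pricing a profile by the sum of the players' regrets comes from \citet{MT}, and \citet{KHT} use that price when the payer is herself a player.

\paragraph{Boolean games}
\citet{HTW14,HTW17} study which equilibria an outside authority can remove by taxes, and show the role of cycles of deviations involving several players. Lemma~\ref{lem:select} adapts that idea to a voter who must finance the manipulation herself.

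\subsection{Outline of the Paper}

Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:one} determines what a single voter can obtain by changing her transfers. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:larger} treats aggregators that are not independent. Section~\ref{sec:disc} discusses the results and Section~\ref{sec:concl} concludes.

\section{Preliminaries: Endogenous Aggregation Games}\label{sec:prelim}

\subsection{Aggregation Games}

The voters are $\N=\{1,\dots,n\}$, with $n\ge3$ throughout. There are $m\ge 1$ issues, and $\D=\{0,1\}^m$ is the set of {\bf ballots}. We write $a,b,c$ for {\bf profiles} in $\D^\N$. An {\bf aggregator} is a map $F:\D^\N\to\D$. It is {\bf independent} if the decision on each issue depends only on the votes on that issue. An independent aggregator is {\bf monotonic} if each decision is a non-decreasing function of those votes. A voter is {\bf pivotal} on an issue at $a$ if reversing her vote on it reverses the decision on it.

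An {\bf aggregation game} $\A$ consists of an aggregator and, for each voter $i$, a {\bf goal} $\gamma_i$ and a payoff $\pi_i:\D^\N\to\mathbb R$. A goal is \emph{any} propositional formula over $p_1,\dots,p_m$. Put $g_i(a)=1$ if $F(a)\models\gamma_i$, and $g_i(a)=0$ otherwise. Voter $i$ ranks profiles by the pair $(g_i(a),\pi_i(a))$. Such pairs are always compared lexicographically. NE stands for pure Nash equilibrium.

The game is {\bf uniform} if each $\pi_i(a)$ depends only on $F(a)$, and {\bf constant} if each $\pi_i$ is constant. A profile $a$ is {\bf $C$-efficient} if $g_i(a)=1$ for all $i\in C$, and {\bf truthful} if $a_i\models\gamma_i$ for all $i$.

\subsection{Transfers and Solutions}

Before the vote, each voter $i$ commits to pay $\tau_i(a,j)\ge0$ to voter $j$ if $a$ is played. The commitments are simultaneous. The game $\tau(\A)$ has the same goals as $\A$, and payoffs
\[
u_i^\tau(a)=\pi_i(a)+\sum_{j\ne i}\bigl(\tau_j(a,i)-\tau_i(a,j)\bigr).
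\]
Write $U_i^\tau(a)=(g_i(a),u_i^\tau(a))$. The {\bf security level} of $i$ is
\[
\secl_i(\tau)=\max_{a_i}\min_{a_{-i}}U_i^\tau(a).
\]

The following is the solution concept of \citet{GGT}.

\begin{definition}
If $\tau(\A)$ has a NE, the \emph{continuations} of $\tau$ are its NE, and a continuation $b$ has \emph{value} $U_i^\tau(b)$ to $i$. Otherwise the continuations are the profiles of maxmin ballots, with value $\secl_i(\tau)$ to $i$.

A pair $(\tau,b)$ is a \emph{solution outcome} if a continuation can be assigned to every transfer profile, with $b$ assigned to $\tau$, so that no voter $i$ gets a higher value by changing $\tau_i$ alone. A NE $b$ of $\A$ \emph{survives} if $(\tau,b)$ is a solution outcome for some $\tau$.
\end{definition}

In both cases, the value to $i$ of a continuation $b$ is at least $\secl_i(\tau)$ and at most $U_i^\tau(b)$.

\section{What a Single Voter Can Buy}\label{sec:one}

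In this section the aggregator, the goals and the payoffs are arbitrary.

\subsection{Lines and Traps}

Among the profiles that agree with $a$ outside voter $j$, let $L_j(a)$ be the set of those that maximise $g_j$. We call it a {\bf $j$-line}. It contains the choices between which money can move $j$. If $j$ cannot achieve her goal against $a_{-j}$, the line is {\bf full}: it contains one profile for each of her ballots. Distinct $j$-lines are disjoint, and two distinct profiles lie on at most one common line.

A profile $a$ is {\bf stable} if $a\in L_j(a)$ for all $j$, and $\St$ is the set of stable profiles. Thus $a$ is a NE of $\tau(\A)$ if and only if it is stable and maximises $u_j^\tau$ on $L_j(a)$ for every $j$. Voter $j$ is {\bf locked} at $a$ if $L_j(a)=\{a\}$, that is, if $a_j$ is the one ballot that achieves her goal against $a_{-j}$.

\begin{definition}\label{def:entitled}
Voter $i$ is \emph{shut out} if there is $a_{-i}$ such that, for every ballot $a_i$, her goal fails at $(a_i,a_{-i})$ and all other voters are locked there. She is \emph{entitled} if her goal holds at some stable profile and she is not shut out. The set of entitled voters is $\N^*$.
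\end{definition}

The set $\N^*$ does not depend on the payoffs.

Let $H$ be the bipartite graph in which each line, labelled by its voter, is joined to the profiles it contains. A {\bf trap} is a connected component of $H$ that is a tree and contains no unstable profile. We identify a trap with its set of profiles. A {\bf square} is a set of four stable profiles obtained by letting two voters choose independently between two ballots each. Two stable profiles that differ only in $j$'s ballot lie on one $j$-line, so a square yields a cycle of $H$. Hence no trap contains a square.

\begin{lemma}\label{lem:trap}\leavevmode
\begin{enumerate}
\item[(i)] For every $\tau$, every trap contains a NE of $\tau(\A)$.
\item[(ii)] Every trap contains a profile at which at least $n-1$ voters are locked.
\item[(iii)] Voter $i$ is shut out if and only if her goal fails throughout some trap.
\end{enumerate}
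\end{lemma}

\begin{proof}
(i) For each $j$ and each $j$-line of a trap $K$, delete the edge from that line to one maximiser of $u_j^\tau$ on it. As the component is a tree, $|K|-1$ edges remain. So some profile has lost all its edges, and it is a NE.

(ii) Delete the one-element lines. What remains is a tree in which each line has degree at least two. So some profile has degree at most one.

(iii) If $a_{-i}$ shuts $i$ out, the profiles $(a_i,a_{-i})$ form a trap. Conversely, let $\gamma_i$ fail throughout a trap $K$. Then the $i$-lines in $K$ are full. If a $j$-line in $K$ with $j\neq i$ contained two profiles, changing $i$'s ballot in both would give a square in $K$. So all voters other than $i$ are locked throughout $K$, and any $i$-line in $K$ shows that $i$ is shut out.
\end{proof}

\subsection{The Price of a Profile}

Fix $\tau$ and a voter $i$. Let $\tau^{(i)}$ be $\tau$ with all payments \emph{by} $i$ cancelled, and let $v^i_j$ be the payoff of $j$ in $\tau^{(i)}(\A)$. For $j\ne i$ and $a\in L_j(a)$, the {\bf regret} of $j$ at $a$ is
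\[
\rho^i_j(a)=\max_{c\in L_j(a)}v^i_j(c)-v^i_j(a)\ \ge 0 .
\]
For stable $a$ define
\begin{equation}\label{eq:V}
V_i(a)=v^i_i(a)-\sum_{j\ne i}\rho^i_j(a)
=\sum_{j\in\N}\pi_j(a)-\sum_{j\ne i}\max_{c\in L_j(a)}v^i_j(c).
\end{equation}
The two expressions agree because transfers preserve the total payoff. Suppose that $i$ changes her transfers and that $a$ is a NE of the resulting game. Then she pays each $j$ at least $\rho^i_j(a)$ at $a$, so her payoff there is at most $V_i(a)$. She can approach this bound while also removing all competing equilibria, except for one in each trap.

\begin{lemma}\label{lem:select}
Let $R\subseteq\St$ contain at most one profile from each component of $H$, and exactly one from each trap. For every $\varepsilon>0$, voter $i$ can change her transfers so that the set of NE is exactly $R$ and her payoff at each $a\in R$ is $V_i(a)-(n-1)\varepsilon$.
\end{lemma}

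\begin{proof}
Choose a rooted spanning tree in each component of $H$ as follows.
\begin{enumerate}
\item[(a)] If the component contains some $a\in R$, take a breadth-first tree rooted at $a$.
\item[(b)] Otherwise, if it contains an unstable profile, root any spanning tree there.
\item[(c)] Otherwise it has a cycle, since it is not a trap. Take an edge of the cycle, between a profile $c$ and a line $\ell$, and a spanning tree avoiding this edge. Root it at $c$ and put $\lambda(c)=\ell$.
\end{enumerate}
Let $\tp(\ell)$ be the parent of a line $\ell$, and $\lambda(c)$ the parent of a non-root profile $c$. Then $\lambda$ is defined on all of $\St\setminus R$ and nowhere on $R$. Wherever it is defined, $c\in\lambda(c)$ and $\tp(\lambda(c))\ne c$.

Voter $i$ makes two kinds of payment. For each $j\ne i$ and each $j$-line $\ell$, she pays $j$ the amount $\rho^i_j(\tp(\ell))+\varepsilon$ at $\tp(\ell)$. In addition, at each $c$ such that $\lambda(c)$ is an $i$-line, she pays a large amount $M$ to some other voter.

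Let $c\in\St\setminus R$ and $c'=\tp(\lambda(c))$. If $\lambda(c)$ is a $j$-line with $j\ne i$, then $j$ gets nothing from $i$ at $c$ and strictly prefers $c'$. If $\lambda(c)$ is an $i$-line, then $M$ is paid at $c$. It is not paid at $c'$, because $c'$ is the top of the only $i$-line through it. So for large $M$ voter $i$ strictly prefers $c'$. In neither case is $c$ a NE.

Let $a\in R$. By the choice in (a), $a$ is the top of every line $\ell$ through it, and $\lambda(c)=\ell$ for all $c\in\ell\setminus\{a\}$. So each $j\ne i$ is paid by $i$ only at $a$ along $L_j(a)$, and $a$ is her best choice. Voter $i$ pays $M$ everywhere on $L_i(a)$ except at $a$. Hence for large $M$ the profile $a$ is a NE, with the stated payoff.
\end{proof}

\subsection{Solving the Two-Phase Game}

\begin{theorem}\label{thm:exact}
Let $b$ be a continuation of $\tau$, with value $r_i$ to voter $i$. Then $(\tau,b)$ is a solution outcome if and only if, for every $i$:
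\begin{enumerate}
\item[(S1)] $\secl_i(\tau^{(i)})\le r_i$;
\item[(S2)] there is a set $K$, either $\St$ or a trap, with $(g_i(a),V_i(a))\le r_i$ for all $a\in K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume both conditions and let $i$ deviate. If the new game has no NE, her value is at most $\secl_i(\tau^{(i)})\le r_i$, since her own payments can only lower her security level. If it has a NE, then it has one in $K$, by Lemma~\ref{lem:trap}(i). Assign such a NE $a$ as the continuation. Its value to $i$ is at most $(g_i(a),V_i(a))\le r_i$. Deviations by different voters give different transfer profiles, so these assignments do not conflict.

If (S1) fails, $i$ gains by cancelling her payments, whatever the continuation. If (S2) fails, form $R$ by choosing in each trap a profile $a$ with $(g_i(a),V_i(a))>r_i$. If there is no trap, choose one such profile in $\St$. For small $\varepsilon$, Lemma~\ref{lem:select} gives a deviation after which a NE exists and every NE is worth more than $r_i$ to $i$.
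\end{proof}

Say that $\tau$ is {\bf quiet} at $b$ if nothing is paid at $b$ and no voter $i$ receives anything on $L_i(b)$. Let $b$ be a NE of $\A$ and let $\tau$ be quiet at $b$. Then no ballot gives $i$ more than $(g_i(b),\pi_i(b))$ against $b_{-i}$, under either $\tau$ or $\tau^{(i)}$. So $b$ is a NE of $\tau(\A)$, we have $r_i=(g_i(b),\pi_i(b))$, and (S1) holds. For quiet transfers, therefore, only (S2) needs to be checked.

\section{Surviving Equilibria}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\A$ be a uniform aggregation game with an independent aggregator and arbitrary goals. A NE of $\A$ survives if and only if it is $\N^*$-efficient.
\end{theorem}

Throughout this section $\Pi=\max_{i,a}|\pi_i(a)|$ and $T=2n\Pi$. By~\eqref{eq:V}, for stable $a$:
\begin{equation}\label{eq:dear}
\parbox{0.85\textwidth}{if $\max_{L_j(a)}v_j^i\ge-\Pi$ for all $j\neq i$, and $\max_{L_j(a)}v_j^i\ge T-\Pi$ for some $j\ne i$, then $V_i(a)\le(2n-1)\Pi-T=-\Pi$.}
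\end{equation}

\subsection{Taking Turns to Pay}

We cannot in general make the intended ballots dominant. Instead the voters take turns to pay, so that competing profiles become too expensive for any single deviator.

\begin{definition}
Assign to each profile $c$ a pair $(f_1(c),f_2(c))$ of distinct voters. Let $P_i(c)$ be the first member of the pair that differs from $i$. The assignment is a \emph{rota} if, for all $i\neq j$, every $j$-line that meets $\St$ contains a profile $c$ with $P_i(c)\ne j$.
\end{definition}

\begin{lemma}\label{lem:rota}
If an aggregation game has a rota, then it has no trap, and every $\N^*$-efficient NE survives.
\end{lemma}

\begin{proof}
At a stable profile $a$ neither $f_1(a)$ nor $f_2(a)$ is locked: apply the definition with $\{i,j\}=\{f_1(a),f_2(a)\}$. By Lemma~\ref{lem:trap} there is no trap and nobody is shut out. So an $\N^*$-efficient NE $b$ satisfies $g_i(a)\le g_i(b)$ for all $i$ and all $a\in\St$.

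First adjust the pairs near $b$. For each $k$ and each $c\in L_k(b)\setminus\{b\}$, replace the pair at $c$ by $(k,P_k(c))$. The new $P_i(c)$ is either $k$ or the old $P_i(c)$, and the only $k$-line through $c$ contains $b$. So the rota condition still holds for every line that meets $\St$ and avoids $b$.

Now define $\tau$. Nothing is paid at $b$. At each $c\ne b$, voter $f_1(c)$ pays $nT$ to every other voter, and $f_2(c)$ pays $T$ to each of the $n-2$ voters outside the pair. Voter $f_1(c)$ receives nothing at $c$, so $\tau$ is quiet at $b$. Moreover
\begin{equation}\label{eq:rich}
v^i_j(c)\ge T-\Pi\qquad\text{whenever } c\neq b \text{ and } j\notin\{i,P_i(c)\}.
\end{equation}
Indeed, if $i\ne f_1(c)$ then $j$ receives at least $nT$ and pays at most $(n-2)T$. If $i=f_1(c)$ then $j$ receives $T$ and pays nothing.

We check (S2) with $K=\St$. Clearly $V_i(b)\le\pi_i(b)$. Let $a\ne b$ be stable. At most one of the $n-1\ge2$ lines $L_j(a)$ with $j\ne i$ contains $b$, and on that line the maximum of $v^i_j$ is at least $-\Pi$. On each of the others it is at least $T-\Pi$, by the rota condition and~\eqref{eq:rich}. So $V_i(a)\le-\Pi\le\pi_i(b)$ by~\eqref{eq:dear}.
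\end{proof}

\subsection{Equilibria that Satisfy the Entitled Voters Survive}

Independence enters through the following observation.

\begin{lemma}\label{lem:locked}
Let $F$ be independent. If $j$ is pivotal on every issue at $a$, there is $d\in\D$ such that $F(B,a_{-j})=B\oplus d$ for all $B\in\D$, where $\oplus$ is addition modulo $2$. If $j$ is locked at $a$, then she is pivotal on every issue and $F(a)$ is the only model of $\gamma_j$.
\end{lemma}

\begin{proof}
With $a_{-j}$ fixed, the decision on an issue on which $j$ is pivotal is her vote or its negation. This gives the first claim. Reversing a non-pivotal vote preserves the outcome, so a locked voter is pivotal on every issue. She can then obtain every outcome, and only one of her ballots achieves her goal.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Let $b$ be an $\N^*$-efficient NE and let $x=F(b)$.

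\smallskip\noindent\fbox{Case 1} There is a trap $K$.
By Lemmas~\ref{lem:trap}(ii) and~\ref{lem:locked}, there is a set $Q$ of $n-1$ voters whose goals all have the same unique model $y$. We claim that $F$ equals $y$ throughout $K$. Suppose that $c\in K$ and $F(c)\neq y$, and take distinct $j,k\in Q$. As $c$ is stable, $L_j(c)$ is full and contains no profile with outcome $y$. It lies in $K$, so for the same reason the $k$-line through each of its profiles is full. Hence $K$ contains a square, a contradiction.

Any two sets of $n-1$ voters intersect, so $y$ is the same for all traps. By Lemma~\ref{lem:trap}(iii) the voters in $Q$ are entitled, and therefore $x=y$. Take the void transfer profile, which is quiet. By uniformity, every $a\in K$ has $g_i(a)=g_i(b)$ and $V_i(a)\le\pi_i(a)=\pi_i(b)$. So (S2) holds.

\smallskip
From now on there is no trap. Then nobody is shut out, so
\begin{equation}\label{eq:max}
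g_i(a)\le g_i(b)\qquad\text{for all $i\in\N$ and $a\in\St$.}
\end{equation}
Give each profile the colour
\[
\chi(c)=|c|+|F(c)|+[F(c)=x]\pmod 2 ,
\]
where $|\cdot|$ counts the entries equal to $1$, and the bracket is $1$ if its condition holds and $0$ otherwise.

\smallskip\noindent\emph{Claim. If $a$ is stable and $j$ is not locked at $a$, then $L_j(a)$ contains both colours.}

If $j$ is not pivotal on some issue, reversing her vote on it stays within $L_j(a)$ and changes the colour. Otherwise Lemma~\ref{lem:locked} shows that $j$ can obtain each outcome by exactly one ballot, and that the parity of $|c|+|F(c)|$ is constant on $L_j(a)$. The profile at which she obtains $x$ lies on $L_j(a)$: if $g_j(a)=1$ then $x\models\gamma_j$ by~\eqref{eq:max}, and if $g_j(a)=0$ the line is full. The line has a second profile, whose outcome is not $x$. These two profiles have different colours, which proves the claim.

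\smallskip\noindent\fbox{Case 2} No voter is locked at any stable profile.
Put $f_1(c)=1$ if $\chi(c)=0$ and $f_1(c)=2$ otherwise, and put $f_2(c)=3$. Consider $i\ne j$ and a $j$-line that meets $\St$. By the claim, $f_1$ takes both values on it. If $j\in\{1,2\}$, choose $c$ on the line with $f_1(c)\ne j$. If $j=3$, choose $c$ with $f_1(c)\ne i$. If $j\ge4$, choose any $c$. In each case $P_i(c)\neq j$. So we have a rota, and Lemma~\ref{lem:rota} applies.

\smallskip\noindent\fbox{Case 3} Some voter $k$ is locked at a stable profile.
By Lemma~\ref{lem:locked} and~\eqref{eq:max}, every stable profile with a locked voter has outcome $x$, and $x$ is the only model of $\gamma_k$. Let each $j\ne k$ pay $T$ to $k$ at every profile $c$ with $\chi(c)=1$ and $F(c)\ne x$. Nothing else is paid. All profiles on $L_k(b)$ have outcome $x$, so these transfers are quiet at $b$.

We check (S2) with $K=\St$. Let $a$ be stable. If $F(a)=x$, then $V_i(a)\le\pi_i(a)=\pi_i(b)$ by uniformity. If $F(a)\ne x$ and $i=k$, then $g_i(a)<g_i(b)$.

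Finally let $F(a)\ne x$ and $i\ne k$. Nobody is locked at $a$, so the claim applies to every line through $a$. For $j\notin\{i,k\}$, a profile of colour $0$ on $L_j(a)$ has $v_j^i\ge-\Pi$. No profile on $L_k(a)$ has outcome $x$, so one of colour $1$ has $v_k^i\ge(n-2)T-\Pi\ge T-\Pi$. Hence $V_i(a)\le\pi_i(b)$ by~\eqref{eq:dear}. Together with~\eqref{eq:max}, this gives (S2).
\end{proof}

\subsection{No Other Equilibria Survive}

Necessity holds without any hypothesis, and it completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:nec}
In every aggregation game, every surviving NE is $\N^*$-efficient.
\end{proposition}

\begin{proof}
Let $(\tau,b)$ be a solution outcome and let $i$ be entitled. Her goal holds somewhere in $\St$ and, by Lemma~\ref{lem:trap}(iii), somewhere in every trap. So (S2) forces the first coordinate of $r_i$ to be $1$. Since $r_i\le U_i^\tau(b)$, we get $g_i(b)=1$.
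\end{proof}

In the cases of most interest every voter is entitled.

\begin{corollary}\label{cor:eff}
In a uniform game with an independent aggregator $F$, every $\N$-efficient NE survives. These are the only surviving NE in each of the following cases:
\begin{enumerate}
\item[(i)] some profile is $\N$-efficient;
\item[(ii)] each goal is satisfiable, $F$ is monotonic, and a ballot cast by $n-1$ voters is always the outcome.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. For the rest we show that $\N^*=\N$. Each goal holds at a stable profile: an $\N$-efficient profile in case (i), and a unanimous profile in case (ii).

Suppose that $a_{-i}$ shuts $i$ out. By Lemma~\ref{lem:locked}, the other goals have a common unique model $y$, which falsifies $\gamma_i$. This is impossible in case (i). In case (ii), the other voters are pivotal on every issue, so by monotonicity they all cast $y$. If $i$ casts $y$ too, the profile is unanimous and nobody is pivotal, a contradiction.
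\end{proof}

\subsection{Summary}

Corollary~\ref{cor:eff} removes monotonicity, cube goals and truthfulness from the main theorem of \citet{GGT}. By case (i), its conclusion becomes an equivalence whenever an efficient profile exists. Case (ii) covers majority and all quota rules with quotas between $2$ and $n-1$. Under these rules, satisfiable but jointly inconsistent goals leave no surviving equilibrium, however few the dissenters. This settles both examples of the introduction.

\section{Larger Classes of Aggregators}\label{sec:larger}

Section~\ref{sec:one}, Lemma~\ref{lem:rota} and Proposition~\ref{prop:nec} use no property of $\D$ except that it is finite and has at least two elements. So in Theorems~\ref{thm:four} and~\ref{thm:seven} we may also take $\D$ to be the set of models of an integrity constraint, as in judgment aggregation.

\subsection{Where the Characterisation Persists}

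\begin{theorem}\label{thm:four}
Let the aggregator and the goals be arbitrary. Suppose that the game is constant, or that at every stable profile at least four voters are not locked. Then a NE survives if and only if it is $\N^*$-efficient.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. Let $b$ be an $\N^*$-efficient NE.

In a constant game take void transfers, so that $V_i(a)\le\pi_i(b)$ for all stable $a$. Then (S2) holds with the trap from Lemma~\ref{lem:trap}(iii) if $i$ is shut out, and with $K=\St$ otherwise.

In the second case we build a rota. At each profile choose four voters, none of them locked if the profile is stable, and split them into two couples. Call a $j$-line \emph{critical} if it meets $\St$ and $j$ is chosen at each of its profiles. A critical line has at least two profiles. Join a critical $j$-line $\ell$ to the node $(c,Q)$ whenever $c\in\ell$ and $Q$ is the couple at $c$ containing $j$. Lines have degree at least two and nodes have degree at most two. By Hall's theorem, some matching covers all critical lines.

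For each node $(c,Q)$ select a member of $Q$ who does not own the line matched to that node, if there is one. The two voters selected at $c$, in either order, form the pair at $c$. Every $j$-line meeting $\St$, critical or not, now contains a profile whose pair omits $j$. So Lemma~\ref{lem:rota} applies.
\end{proof}

Call $F$ {\bf majoritarian} if a ballot cast by more than half of the voters is always the outcome. Call it {\bf winner-preserving} if the outcome is unchanged when a voter replaces her ballot by that outcome.

Plurality with a fixed tie-breaking order has both properties. So does the median rule, which minimises the sum of Hamming distances $\sum_j d(y,a_j)$ over $y\in\D$, again with a fixed tie-breaking order. Indeed, if $k>n/2$ voters cast $y$, the triangle inequality shows that the sum for $z\ne y$ exceeds that for $y$ by at least $(2k-n)d(y,z)>0$. And if $j$ switches to the winner $y$, the sum for $y$ falls by $d(y,a_j)$, while no other sum falls by more.

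\begin{theorem}\label{thm:seven}
Let $n\ge7$, let $F$ be majoritarian and winner-preserving, and let each goal have a model in $\D$. For arbitrary payoffs, a NE survives if and only if it is $\N$-efficient.
\end{theorem}

\begin{proof}
Unanimous profiles are stable, so each goal holds at a stable profile. It suffices to find a rota, for then nobody is shut out, and Lemma~\ref{lem:rota} and Proposition~\ref{prop:nec} apply with $\N^*=\N$.

Let $\Delta(c)=\{j: c_j\ne F(c)\}$. Put $h(c)=1$ if $|\Delta(c)|$ is even, and $h(c)=2$ otherwise. If $\Delta(c)\subseteq\{1,2,3\}$, the pair at $c$ is $(h(c),3)$. Otherwise list the members of $\Delta(c)\setminus\{1,2\}$ in increasing order, append $h(c)$, and take the first two entries.

Let $a$ be stable with $P_i(a)=j$. We need $c\in L_j(a)$ with $P_i(c)\ne j$. Obtain $c$ from $a$ by changing $j$'s ballot to $F(a)$ if $j\in\Delta(a)$, and to any other ballot if $j\notin\Delta(a)$. In the first case $F(c)=F(a)$ because $F$ is winner-preserving. In the second case, either $\Delta(a)\cup\{j\}\subseteq\{1,2,3\}$, or $j=h(a)$ and $|\Delta(a)\setminus\{1,2\}|=1$. So at least $n-3>n/2$ voters cast $F(a)$ in $c$, and again $F(c)=F(a)$.

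Thus $c\in L_j(a)$, the sets $\Delta(a)$ and $\Delta(c)$ differ exactly in $j$, and $h(c)\ne h(a)$. There are three cases.
\begin{itemize}
\item If $j\in\{1,2\}$, then $j=h(a)\neq h(c)$, so the pair at $c$ omits $j$.
\item If $j=3$ and $\Delta(a)\subseteq\{1,2,3\}$, then $i=h(a)$, so $P_i(c)=h(c)\ne j$.
\item Otherwise $j\in\Delta(a)$ and $j\notin\Delta(c)$. Also, if $j=3$ then $\Delta(c)\not\subseteq\{1,2,3\}$. So the pair at $c$ omits $j$.\qedhere
\end{itemize}
\end{proof}

\subsection{Where It Fails}

Since $v^i_i\ge\pi_i$, we have for every $\tau$ and every stable $a$:
\begin{equation}\label{eq:free}
\text{if $\rho^i_j(a)=0$ for all $j\ne i$, then $V_i(a)\ge\pi_i(a)$.}
\end{equation}
Note also that a locked voter has no regret.

\begin{proposition}\label{prop:counter}
For every $n\ge3$ there is a uniform game with cube goals and a truthful, $\N$-efficient NE that does not survive. Its aggregator is winner-preserving, and it is majoritarian if $n\le6$.
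\end{proposition}

\begin{proof}
Take two issues. Let $q=n-1$ if $n\le4$, and $q=n-2$ if $n\ge5$. Then $q>n/2$, and for $n\le6$ it is the least integer with this property. The outcome is $10$ if at least $n/2$ voters cast $10$. Failing that, it is the ballot cast by at least $q$ voters, or $00$ if there is none. This aggregator has the stated properties. Every goal is $p_1$. Every voter has payoff $1$ if the outcome is $11$, and $0$ otherwise. The profile $b$ in which everybody casts $10$ is a truthful, $\N$-efficient NE.

Each profile with outcome $10$ or $11$ is connected in $H$ to the corresponding unanimous profile. The component of $b$ contains a square: let voters 1 and 2 choose between $10$ and $11$. Every trap has a profile with a locked voter, hence one with outcome $10$ or $11$. It follows that every trap contains all profiles with outcome $11$, as does $\St$.

Fix $\tau$ and $i$. We find a profile with outcome $11$ at which no $j\ne i$ has regret. Let $a$ be the profile in which $i$ casts $00$ and all others cast $11$. If $n\le4$, the others are locked and $a$ will do. If $n\ge5$ and some $j\ne i$ has regret at $a$, move to a maximiser of $v^i_j$ on $L_j(a)$. There $j$ has no regret. Exactly $q$ voters cast $11$ there, and they are locked, because one more change gives $10$ at most $2<n/2$ votes.

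If $(\tau,b)$ were a solution outcome, (S2) and~\eqref{eq:free} would give $u_i^\tau(b)\ge1$ for every $i$. But these payoffs sum to $0$.
\end{proof}

So independence cannot be deleted from Theorem~\ref{thm:main}, and the bound $n\ge7$ in Theorem~\ref{thm:seven} is optimal. Uniformity, which is a standing assumption of \citet{GGT}, cannot be deleted from Theorem~\ref{thm:main} either.

\begin{example}
Three voters with goal $p$ decide one issue by majority, and a vote for $p$ costs its voter $1$. The profile $b=(1,1,0)$ is an $\N$-efficient NE. The four profiles that accept $p$ form one component of $H$, and nobody is locked outside it. So every set $K$ allowed in (S2) contains them. When only $i$ votes against $p$, the others are locked, so $V_i\ge0$ there. Survival would require $u_i^\tau(b)\ge0$ for all $i$, whereas the total payoff at $b$ is $-2$.
\end{example}

\subsection{Arbitrary Aggregators}

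Suppose that the aggregator and the rational payoffs are given as explicit tables. Then $\N^*$ can be computed in polynomial time. Unless $\mathrm P=\mathrm{NP}$, no criterion that is equally easy to check covers all aggregators.

\begin{theorem}\label{thm:np}
For games given as tables, deciding whether a NE survives is NP-complete. It is NP-hard already for uniform games with three voters who all have goal $p_1$, and for truthful, $\N$-efficient equilibria.
\end{theorem}

\begin{proof}
\fbox{Membership} Lines and traps can be computed in polynomial time. Introduce real variables for the transfers and for the maxima and minima in Theorem~\ref{thm:exact}. The statement that $b$ is a continuation satisfying (S1) and (S2) is then a Boolean combination of linear inequalities, of polynomial size. Guess which inequalities hold, and test the guess by linear programming.

\smallskip\noindent\fbox{Construction} Take a CNF formula whose clauses are non-empty and mention each variable at most once. An \emph{occurrence} is a pair $o=(z,\kappa)$ of a variable and a clause that mentions it. Let $e(o)\in\{0,1\}$ be the value of $z$ that falsifies its literal in $\kappa$. Order the occurrences of each variable cyclically, with $o'$ the successor of $o$.

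Encode the symbols $z,\kappa,o,o^0,o^1$ and two further symbols $\beta,\beta'$ by distinct ballots satisfying $p_1$, using the least possible $m\ge4$. The tables then have polynomial size. For each occurrence $o=(z,\kappa)$ and each $e\in\{0,1\}$ define profiles
\[
s_o^e=(o^e,z,\kappa),\quad t_o^0=(o^0,z,o),\quad t_o^1=(o^1,z,o'),\quad w_o=(o^{e(o)},\kappa,\kappa).
\]
Write $s_o^-=s_o^{e(o)}$ and $s_o^+=s_o^{1-e(o)}$. Let $Q=\{\beta,\beta'\}^2\times\{\beta\}$ and $b=(\beta,\beta,\beta)$. Let $G$ consist of all these profiles. The payoff vectors are as follows.
\begin{center}
\begin{tabular}{ccccc}
$s_o^-$ & $s_o^+$ & $t_o^e$ & $w_o$ & $Q$, and outside $G$\\
\midrule
$(0,1,1)$ & $(0,1,0)$ & $(1,1,-1)$ & $(1,0,1)$ & $(0,0,0)$
\end{tabular}
\end{center}
The aggregator sends the five kinds of profile in $G$ to five distinct outcomes satisfying $p_1$. It sends all other profiles to an outcome falsifying $p_1$. The game is uniform, and $b$ is a truthful, $\N$-efficient NE. The lines in $G\setminus Q$ with more than one element are:
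\begin{itemize}
\item for voter 1, the sets $\{s_o^0,s_o^1\}$ and $\{t_o^1,t_{o'}^0\}$, and the \emph{clause lines} $\{w_o: o\text{ occurs in }\kappa\}$;
\item for voter 2, the sets $\{s_o^-,w_o\}$;
\item for voter 3, the sets $\{s_o^e,t_o^e\}$.
\end{itemize}
Each variable gives a cycle $t_o^0,s_o^0,s_o^1,t_o^1,t_{o'}^0,\dots$, and $Q$ is a square. So every profile of $G$ is connected to a cycle of $H$. Nobody is locked outside $G$, so there is no trap.

\smallskip\noindent\fbox{Survival implies satisfiability} Let $(\tau,b)$ be a solution outcome. By (S2), $V_i(a)\le u_i^\tau(b)$ for all $i$ and all $a\in G$. We apply~\eqref{eq:free} to each voter.

At a maximiser of $v^1_3$ on $\{s_o^+,t_o^{1-e(o)}\}$, voter 2 is locked, so $V_1\ge0$. At a maximiser of $v^2_1$ on a clause line, voter 3 is locked, so $V_2\ge0$.

For voter 3, take any clause and a maximiser $w_o$ of $v_1^3$ on its line. If $\rho^3_2(w_o)=0$, then $V_3(w_o)\ge1$. Otherwise $\rho^3_2(s_o^-)=0$. In that case either $V_3(s_o^-)\ge1$, or
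\begin{equation}\label{eq:true}
v^3_1(s_o^+)>v^3_1(s_o^-)
\end{equation}
and $V_3(s_o^+)\ge0$.

Thus all $u_i^\tau(b)$ are non-negative. They sum to $0$, so they all vanish, and $V_i\le0$ on $G$. In particular, each clause has an occurrence that satisfies~\eqref{eq:true}.

Since $\pi_1=1$ at $t_o^e$ and at $w_o$, we must have $\rho^1_3(t_o^e)>0$ and $\rho^1_2(w_o)>0$. Hence $\rho_2^1$ and $\rho_3^1$ vanish at every $s_o^e$, and $V_1(s_o^e)$ equals the amount that voter 1 receives there. This amount is therefore $0$, which gives $v^2_1(s_o^e)=v^3_1(s_o^e)$.

Finally, $\pi_2=1$ all along the cycle of a variable $z$. So at each profile of the cycle, $\rho^2_1$ or $\rho^2_3$ is positive. A two-element line has positive regret at no more than one end, and the cycle has as many lines as profiles. Hence the strict improvements all run in the same direction around the cycle. So there is $\alpha(z)\in\{0,1\}$ such that $v^2_1(s_o^{\alpha(z)})>v^2_1(s_o^{1-\alpha(z)})$ for all occurrences $o$ of $z$. An occurrence satisfying~\eqref{eq:true} has $\alpha(z)=1-e(o)$. So $\alpha$ satisfies every clause.

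\smallskip\noindent\fbox{Satisfiability implies survival} Let $\alpha$ be a satisfying assignment. Mark all profiles $s_o^{\alpha(z)}$ and $t_o^{1-\alpha(z)}$, and for each clause mark one $w_o$ whose literal is true. Each $1$-line in $G\setminus Q$ has exactly one marked profile. At each unmarked profile of $G\setminus Q$, voter 1 pays $3$ to each other voter. Nothing else is paid, so the transfers are quiet at $b$. It remains to show that $V_i\le0$ on $G$. This is clear on $Q$.

For $i=1$, the payoff is positive only at $t_o^e$ and $w_o$, where $\rho^1_3\ge1$ and $\rho^1_2=1$ respectively. So $V_1\le0$.

Let $i\in\{2,3\}$. At an unmarked profile $v_i^i\le4$ and $\rho^i_1=6$. At a marked profile $v^i_i=\pi_i\le1$, and it suffices to find a regret of at least $1$ when $\pi_i=1$. For $i=2$ such a profile lies on a line $\{s_o^e,t_o^e\}$. For $i=3$ it lies on a line $\{s_o^-,w_o\}$. In both cases the other end of the line is unmarked; in the second case this is because $s_o^-$ is marked only for false literals. The owner of the line gains $3$ in transfers by moving there, and loses at most $2$ in payoff. So her regret is at least $1$.
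\end{proof}

\section{Discussion \& Related Work}\label{sec:disc}

\subsection{Winning Coalitions}

Proposition~\ref{prop:nec} contains the necessary condition of \citet{GGT}. Let $F$ be independent and monotonic, and let the goals be satisfiable cubes. Suppose that the goals of $C$ are consistent and that $C$ is winning for their conjunction. Let the members of $C$ cast a common model of their goals, and let all others vote truthfully. This profile is $C$-efficient, and it is stable by monotonicity.

No $i\in C$ is shut out. If $C=\{i\}$, she can force her goal. Otherwise, by Lemma~\ref{lem:locked}, being shut out would make her goal inconsistent with that of another member. Hence $C\subseteq\N^*$. The five-voter example of the introduction shows that $\N^*$ can be larger than the union of all such coalitions.

\subsection{Other Models of Negotiation}

Our results concern pure strategies and unbounded transfers that may depend on the whole profile. They are not sensitive to the exact value given to a game without a NE. The sufficiency proofs use only that this value is at most the security level, and Proposition~\ref{prop:nec} uses only deviations to games that have a NE. So Theorem~\ref{thm:main} also holds under any more pessimistic convention. We make no claim about mixed continuations.

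Recent work changes the negotiation itself. \citet{GOC} let players commit to side payments in stages. \citet{Kav} studies outcome-contingent transfers and deviations by coalitions, mainly under consensus rules. Both work with real-valued utilities, so locked voters and traps do not arise there.

\section{Conclusions}\label{sec:concl}

In uniform games with an independent aggregator, whether an equilibrium survives depends only on which goals it satisfies: it must satisfy those of the entitled voters, and this is enough. The same holds for majoritarian, winner-preserving rules with at least seven voters. For unrestricted aggregators the payoffs matter, and survival is NP-complete. It remains open how these results change when voters have bounded budgets or can make payments depend only on the outcome.

\begin{thebibliography}{99}

\bibitem[Geffner et al.(2025)]{GOC}
I.~Geffner, C.~Oesterheld and V.~Conitzer. Maximizing social welfare with side payments. arXiv:2508.07147, 2025.

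\bibitem[Grandi et al.(2014)]{GGT}
U.~Grandi, D.~Grossi and P.~Turrini. Negotiable votes. arXiv:1404.5433, revised version; first posted 2014.

\bibitem[Grandi et al.(2015)]{GGT15}
U.~Grandi, D.~Grossi and P.~Turrini. Equilibrium refinement through negotiation in binary voting. In \emph{Proceedings of IJCAI}, 2015.

\bibitem[Grandi et al.(2019)]{GGT19}
U.~Grandi, D.~Grossi and P.~Turrini. Negotiable votes: pre-vote negotiations in binary voting with non-manipulable rules. \emph{Journal of Artificial Intelligence Research}, 64:895--929, 2019.

\bibitem[Harrenstein et al.(2014)]{HTW14}
P.~Harrenstein, P.~Turrini and M.~Wooldridge. Hard and soft equilibria in Boolean games. In \emph{Proceedings of AAMAS}, 2014.

\bibitem[Harrenstein et al.(2017)]{HTW17}
P.~Harrenstein, P.~Turrini and M.~Wooldridge. Characterising the manipulability of Boolean games. In \emph{Proceedings of IJCAI}, pages 1081--1087, 2017.

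\bibitem[Jackson and Wilkie(2005)]{JW}
M.~O.~Jackson and S.~Wilkie. Endogenous games and mechanisms: side payments among players. \emph{Review of Economic Studies}, 72:543--566, 2005.

\bibitem[Kavner(2026)]{Kav}
J.~Kavner. Stabilizing welfare-maximizing decisions via endogenous transfers. arXiv:2601.15563, 2026.

\bibitem[Kolumbus et al.(2024)]{KHT}
Y.~Kolumbus, J.~Halpern and \'E.~Tardos. Games with payments between learning agents. arXiv:2405.20880, 2024.

\bibitem[Monderer and Tennenholtz(2004)]{MT}
D.~Monderer and M.~Tennenholtz. $k$-Implementation. \emph{Journal of Artificial Intelligence Research}, 21:37--62, 2004.

\bibitem[Turrini(2013)]{Tur}
P.~Turrini. Endogenous games with goals: side-payments among goal-directed artificial agents. arXiv:1311.3088, 2013.

\end{thebibliography}

\end{document}
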